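\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{complexity}

\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Short Proofs for Shortest Paths on Polymatroids and Hypergraphic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Shortest Paths on Polymatroids}
\institute{}
\maketitle
\sloppy

\begin{abstract}
A polytope is the base polytope of a polymatroid when moving along any of its edges lowers one coordinate and raises another by the same amount. Cardinal and Steiner proved that finding a shortest path between two vertices of such a polytope is strongly \NP-hard, already for a box intersected with a hyperplane.

We give a short proof of this theorem, directly from 3-partition. It replaces their passage through fixed charge transportation by a count of the steps at which each coordinate decreases.

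We also give short proofs of their two theorems on the flip distance between acyclic orientations of a hypergraph. The \APX-hardness for bounded degree and hyperedges of size at most three follows from a reduction from vertex cover with three hyperedges per edge. The approximation within the maximum codegree is achieved by selection sort.
\end{abstract}

\section{Introduction}

The distance between two vertices of a polytope is the least number of edges on a path that joins them. It bounds from below the number of pivots that the simplex method needs to get from one to the other. For many polytopes arising in combinatorics, it is also the flip distance between the objects that the two vertices represent.

Both points of view apply to \emph{base polytopes of polymatroids}, which we call \emph{polymatroids} for short. Linear functions can be optimized over them greedily~\cite{F05}, and their skeletons include the flip graphs of spanning trees, acyclic orientations, and binary search trees. Nevertheless, distances on polymatroids are hard to compute. Ito et al.~\cite{Ito23} showed this for graph associahedra, and hence for polymatroids given by an oracle. Cardinal and Steiner~\cite{CS25} then proved strong \NP-hardness for polymatroids in $\mathbb{R}^n$ given by only $2n+2$ inequalities. For hypergraphic polytopes, they further proved \APX-hardness and gave an approximation algorithm.

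\subsection{Our results}

We give simpler proofs of these three theorems of Cardinal and Steiner, each at full strength. The comparisons below refer to the arXiv version of~\cite{CS25}.

Their main theorem, Theorem~\ref{thm:main} here, concerns a box intersected with a hyperplane. The original proof identifies the distance with the optimum of a fixed charge transportation problem. It relies on two results of Hultberg and Cardoso~\cite{HC97}, namely a partition formula for that optimum and a reduction from 3-partition. It then builds a path by an algorithm with five invariants and three update cases, and bounds the length of other paths through the components of an auxiliary graph. We use the same family of polytopes, and 3-partition remains the source of hardness. However, we do not determine the distance, and only ask whether it meets an obvious lower bound. All the steps just listed then become unnecessary, and each direction of the reduction takes one paragraph. We do not reprove the exact equivalence with the transportation problem, which the theorem does not require.

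Next, we prove that the flip distance between acyclic orientations is \APX-hard for hypergraphs of bounded degree with hyperedges of size at most three (Theorem~\ref{thm:apx}). Like~\cite{CS25}, whose reduction was inspired by~\cite{AMP15,LP15}, we start from vertex cover in graphs of bounded degree, and we extract a cover from a flip sequence by the same kind of count. The construction is different. A graph with $n$ vertices and $m$ edges yields $2n$ vertices and $3m$ hyperedges, instead of $2n+7m$ and $n+29m$. There is no stellohedron gadget to analyze and no acyclicity to check, and we obtain the explicit degree bound $9$.

Finally, we approximate the flip distance within the maximum codegree (Theorem~\ref{thm:approx}). The original proof finds a useful flip by contradiction, from an infinite sequence of paths in a transitive reduction. We observe that selection sort produces the whole flip sequence.

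Section~\ref{sec:bg} contains the definitions, and Section~\ref{sec:box} the proof of the main theorem. The two theorems on hypergraphs are stated in Section~\ref{sec:ao} and proved in Sections~\ref{sec:apx} and~\ref{sec:approx}.

\subsection{Other related works}

The closest later work is that of Black and Steiner~\cite{BS26}, who proved that shortest paths are \NP-hard on simple polytopes obtained by intersecting a cube with a halfspace. They use the fact that a step enlarges the support by at most one element, so that a path meeting the resulting lower bound has a rigid form. Our count in Lemma~\ref{lem:packing} follows the same principle. Their reduction starts from the partition problem, so it does not give strong \NP-hardness.

Dorfer~\cite{D26} proved that computing distances on the associahedron is \NP-complete. Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV} proved a logarithmic inapproximability bound for general hypergraphic polytopes. By Theorem~\ref{thm:approx}, such a bound cannot hold for the bounded-degree hypergraphs of Theorem~\ref{thm:apx}.

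\section{Definitions and background}
\label{sec:bg}

We write $[n]=\{1,\ldots,n\}$, and $\mathbf{e}_1,\ldots,\mathbf{e}_n$ for the standard basis of $\mathbb{R}^n$. The \emph{skeleton} of a polytope is the graph of its vertices and edges.

\begin{problem}[Shortest paths on a polytope]
\label{pb:sp}
The input consists of linear inequalities defining a polytope $P\subset\mathbb{R}^n$, and of two vertices of $P$, each specified by $n$ tight inequalities. Find a path with the fewest edges between these vertices on the skeleton of $P$.
\end{problem}

\subsection{Polymatroids}

A \emph{polymatroid} is a polytope all of whose edge directions have the form $\mathbf{e}_j-\mathbf{e}_i$. Equivalently~\cite{F05,PRW08}, it is a polytope of the form
\[
P_f=\Big\{\mathbf{x}\in\mathbb{R}^n : \sum_{i\in U}x_i\le f(U)\text{ for all }U\subseteq[n],\text{ with equality for }U=[n]\Big\}
\]
for a submodular function $f$. We work with the first description.

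\subsection{The 3-partition problem}

The only external result in the proof of the main theorem is that the following problem is strongly \NP-complete~\cite[Problem~SP15]{GJ79}. In other words, it is \NP-complete even when all numbers are written in unary.

\begin{problem}[3-partition]
\label{pb:3p}
The input consists of positive integers $s_1,\ldots,s_{3m}$ and $B$ with $B/4<s_i<B/2$ and $\sum_i s_i=mB$. Decide whether $3m$ items of sizes $s_1,\ldots,s_{3m}$ can be distributed among $m$ bins so that every bin receives total size exactly $B$.
\end{problem}

We call such a distribution a \emph{packing}.

\section{\NP-hardness of shortest paths on a slice of a box}
\label{sec:box}

\begin{theorem}[\cite{CS25}]
\label{thm:main}
Problem~\ref{pb:sp} remains strongly \NP-hard on polymatroids obtained by intersecting an axis-aligned box with a hyperplane.
\end{theorem}

Given an instance of Problem~\ref{pb:3p}, we use one coordinate for each item and one for each bin. Let $n=4m$ and $\mathbf{u}=(s_1,\ldots,s_{3m},B,\ldots,B)$, and define
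\begin{gather*}
P=\Big\{\mathbf{x}\in\mathbb{R}^n : \mathbf{0}\le\mathbf{x}\le\mathbf{u},\ \sum_{i=1}^n x_i=mB\Big\},\\
\mathbf{a}=(s_1,\ldots,s_{3m},0,\ldots,0),\qquad \mathbf{b}=(0,\ldots,0,B,\ldots,B).
\end{gather*}
The points $\mathbf{a},\mathbf{b}\in P$ are corners of the box. They are therefore vertices of $P$, each specified by $n$ tight inequalities. Call coordinate $i$ \emph{tight} at $\mathbf{x}$ if $x_i\in\{0,u_i\}$.

We need two elementary facts about edges, which are part of the description given in~\cite{CS25}.

\begin{lemma}
\label{lem:edges}
The polytope $P$ has the following properties.
\begin{enumerate}
\item Every edge is parallel to some $\mathbf{e}_j-\mathbf{e}_i$, so $P$ is a polymatroid.
\item Suppose that $\mathbf{x},\mathbf{y}\in P$ agree and are tight in all coordinates other than $i$ and $j$, and that $x_i=u_i$ and $y_i=0$. Then $\mathbf{x}$ and $\mathbf{y}$ are adjacent vertices.
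\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathbf{z}$ be the midpoint of an edge. If three coordinates $i,j,k$ were not tight at $\mathbf{z}$, then for small $\varepsilon>0$ the points $\mathbf{z}\pm\varepsilon(\mathbf{e}_j-\mathbf{e}_i)$ and $\mathbf{z}\pm\varepsilon(\mathbf{e}_k-\mathbf{e}_i)$ would lie in $P$, and hence on the edge, although they are not collinear. A coordinate that is tight at $\mathbf{z}$ is constant on the edge. So only two coordinates vary, and their sum is constant.

(2) Fixing the coordinates other than $i$ and $j$ at their values in $\mathbf{x}$ defines a face of $P$. A point of this face is determined by its $i$th coordinate, which lies in $[0,u_i]$. The face is thus the segment from $\mathbf{x}$ to $\mathbf{y}$.\qed
\end{proof}

\begin{lemma}
\label{lem:packing}
A packing exists if and only if the skeleton of $P$ contains a path of length at most $3m$ from $\mathbf{a}$ to $\mathbf{b}$.
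\end{lemma}
\begin{proof}
Given a packing, start at $\mathbf{a}$ and fill the bins one after the other, at each step transferring the whole value of one item to its bin. During a step, every other item and every other bin is empty or full. By Lemma~\ref{lem:edges}(2), each of the $3m$ steps follows an edge, and the last one ends at $\mathbf{b}$.

Conversely, consider a path of length at most $3m$. By Lemma~\ref{lem:edges}(1), each step lowers one coordinate and raises one other by the same amount. All $3m$ items have to be lowered, so each item is lowered exactly once and no bin is ever lowered. An item cannot be raised before it is lowered, since it is at its upper bound, nor afterwards, since it has to end at $0$. Hence each step transfers a whole item to a single bin. Every bin ends at $B$, so these transfers form a packing.\qed
\end{proof}

The instance $(P,\mathbf{a},\mathbf{b})$ is computed in polynomial time and involves no number larger than $mB$. Thus Lemmas~\ref{lem:edges} and~\ref{lem:packing} prove Theorem~\ref{thm:main}.

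\begin{remark}
The vertex $\mathbf{b}$ is the unique maximizer of the sum of the bin coordinates, and this sum increases at every step of the path built from a packing. Hence it is also strongly \NP-hard to find a shortest monotone path to the optimum, that is, to minimize the number of nondegenerate simplex pivots.
\end{remark}

\section{Flip distances on hypergraphic polytopes}
\label{sec:ao}

We now turn to the other two theorems. For both, it is convenient to represent acyclic orientations by orderings of the vertices.

\subsection{Acyclic orientations and flips}

Let $H=(V,\mathcal{E})$ be a hypergraph. An \emph{orientation} $h$ selects a \emph{head} $h(e)\in e$ in every hyperedge $e$. It is \emph{acyclic} if the digraph $D_h$ on $V$, with arcs $(x,h(e))$ for all $e\in\mathcal{E}$ and $x\in e\setminus\{h(e)\}$, has no directed cycle. A \emph{flip} at $(x,y)$ moves to $y$ the head of every hyperedge that contains $y$ and has head $x$. It is allowed only if it leads from an acyclic orientation to a different acyclic orientation.

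The \emph{hypergraphic polytope} of $H$ is the polymatroid $P_f$ in which $f(U)$ counts the hyperedges meeting $U$. The map $h\mapsto\sum_{e\in\mathcal{E}}\mathbf{e}_{h(e)}$ is a bijection from the acyclic orientations to its vertices, under which flips correspond to edges (see~\cite[Theorem~2.18]{BBM19} and~\cite{CS25}). We use this fact only to interpret the results geometrically.

\subsection{Orderings and swaps}

An ordering $\sigma$ of $V$ \emph{induces} the orientation in which the head of each hyperedge is its first element in $\sigma$. Thus $\sigma$ induces $h$ exactly when all arcs of $D_h$ point towards the front of $\sigma$. It follows that induced orientations are acyclic, and that topological sorting finds an ordering inducing any given acyclic orientation.

A \emph{swap} transposes two consecutive elements of an ordering. The next lemma is a combinatorial form of the standard fact that the normal fan of a polymatroid coarsens that of the permutohedron~\cite{PRW08}.

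\begin{lemma}
\label{lem:swap}
If $x$ immediately precedes $y$, then swapping them either preserves the induced orientation or performs a flip at $(x,y)$.
\end{lemma}
\begin{proof}
The first element of a hyperedge changes if and only if it was $x$ and the hyperedge contains $y$. In that case it becomes $y$.\qed
\end{proof}

\subsection{The flip distance problem}

\begin{problem}[Flip distance]
\label{pb:flip}
The input consists of a hypergraph $H$ and acyclic orientations $h_1,h_2$ of $H$. Find a shortest sequence of flips that turns $h_1$ into $h_2$.
\end{problem}

Let $\dist(h_1,h_2)$ denote the length of such a sequence. The \emph{maximum codegree} $\Delta_2(H)$ is the largest number of hyperedges containing the same two vertices.

\begin{theorem}[\cite{CS25}, with an unspecified degree bound]
\label{thm:apx}
Problem~\ref{pb:flip} is \APX-hard on hypergraphs of maximum degree at most $9$ whose hyperedges have size at most $3$.
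\end{theorem}

The function $f$ of a hypergraphic polytope is easy to evaluate. So, as noted in~\cite{CS25}, shortest paths on a polymatroid given by an oracle admit no polynomial-time approximation scheme unless $\P=\NP$.

\begin{theorem}[\cite{CS25}]
\label{thm:approx}
For every instance of Problem~\ref{pb:flip}, a flip sequence from $h_1$ to $h_2$ of length at most $\Delta_2(H)\cdot\dist(h_1,h_2)$ can be found in polynomial time.
\end{theorem}

In particular, Problem~\ref{pb:flip} can be solved exactly in polynomial time on \emph{linear} hypergraphs, which are those with $\Delta_2(H)\le 1$.

\section{Proof of Theorem~\ref{thm:apx}}
\label{sec:apx}

A \emph{vertex cover} of a graph is a set of vertices that meets every edge. We start from the following result.

\begin{theorem}[Alimonti and Kann~\cite{AK00}]
\label{thm:vc}
The minimum vertex cover problem is \APX-hard on graphs of maximum degree at most $3$.
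\end{theorem}

Let $G=([n],E)$ be such a graph, with $m$ edges and minimum vertex cover size~$\tau$. For every $w\in[n]$, the hypergraph $H$ has two vertices $w$ and $w'$, which form the \emph{block} of $w$. For every edge $uv\in E$ with $u<v$, it has the three hyperedges
\begin{equation}
\label{eq:gadget}
\{u',v\},\qquad \{u,u',v\},\qquad \{u,v,v'\}.
\end{equation}
Its maximum degree is at most $3\cdot 3=9$. Let $h_1$ be induced by the ordering $(1,1',2,2',\ldots,n,n')$, and $h_2$ by the reverse ordering. The heads of the hyperedges in~\eqref{eq:gadget} therefore have to travel from $u'$ to $v$, from $u$ to $v$, and from $u$ to $v'$, respectively.

\begin{lemma}
\label{lem:lower}
From a sequence of $\ell$ flips turning $h_1$ into $h_2$, a vertex cover of $G$ of size at most $\ell-2m$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Call a pair $xy$ \emph{used} if the sequence contains a flip at $(x,y)$ or $(y,x)$. Heads move only along used pairs, so the three hyperedges in~\eqref{eq:gadget} show, in turn, that
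\begin{itemize}
\item $u'v$ is used,
\item $uv$ or $uu'$ is used,
\item $uv'$ is used, or both $uv$ and $vv'$ are used.
\end{itemize}
Let $X=\{w\in[n] : ww'\text{ is used}\}$. At least two of the pairs $u'v$, $uv$, $uv'$ are used, and all three are used if $u,v\notin X$. These pairs join the blocks of $u$ and $v$, so different edges of $G$ give different pairs. If $X$ misses $r$ edges of $G$, it follows that $\ell\ge |X|+2m+r$. Adding to $X$ an endpoint of each missed edge gives the cover.\qed
\end{proof}

\begin{lemma}
\label{lem:upper}
For every vertex cover $X$ of $G$, we have $\dist(h_1,h_2)\le 2m+|X|$.
\end{lemma}
\begin{proof}
Two consecutive blocks can be \emph{exchanged}, keeping their internal orders, by swapping each element of one with each element of the other. We reverse the ordering $(1,1',\ldots,n,n')$ in three phases.
\begin{enumerate}
\item Bubble sort the blocks into an order in which those of $X$ come first.
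\item Swap $w$ and $w'$ for every $w\in[n]$.
\item Bubble sort the blocks into decreasing order.
\end{enumerate}
By Lemma~\ref{lem:swap}, it suffices to count the swaps that change a head.

Bubble sort exchanges two blocks once if their relative order has to change, and never otherwise. So the blocks of any $u<v$ are exchanged exactly once, in phase~1 or in phase~3. This changes no head unless $uv\in E$, and then it affects only the hyperedges in~\eqref{eq:gadget}. The head of such a hyperedge changes only when its first element in one block is swapped with its first element in the other. These pairs are, respectively,
\[
u'v,\ uv,\ uv\quad\text{in phase 1},\qquad\qquad u'v,\ u'v,\ uv'\quad\text{in phase 3}.
\]
Each list contains two distinct pairs, so phases~1 and~3 together cost $2m$ flips.

In phase~2, consider some $w\notin X$. All its neighbors are in $X$, so every hyperedge containing $w$ meets an earlier block. Thus $w$ is not a head, and swapping it with $w'$ changes nothing. Phase~2 therefore costs at most $|X|$ flips.\qed
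\end{proof}

\begin{proof}[of Theorem~\ref{thm:apx}]
The two lemmas give $\dist(h_1,h_2)=2m+\tau$. A vertex covers at most three edges, so $m\le 3\tau$. By Lemma~\ref{lem:lower}, a flip sequence within a factor $1+\varepsilon$ of the optimum yields a vertex cover of size at most
\[
(1+\varepsilon)(2m+\tau)-2m\le(1+7\varepsilon)\tau .
\]
The result now follows from Theorem~\ref{thm:vc}.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}
\label{sec:approx}

Let $d$ be the number of hyperedges $e$ with $h_1(e)\ne h_2(e)$. As in~\cite{CS25}, the goal is a sequence of at most $d$ flips. For graphs, sorting one topological ordering into the other is a standard way to obtain it. The same works for hypergraphs if the swaps are made in the right order.

\begin{lemma}
\label{lem:sort}
A sequence of at most $d$ flips turning $h_1$ into $h_2$ can be found in polynomial time.
\end{lemma}
\begin{proof}
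Compute an ordering $\sigma$ inducing $h_1$ and an ordering $(v_1,\ldots,v_n)$ inducing $h_2$. For $i=1,\ldots,n$, move $v_i$ towards the front of $\sigma$ by swaps until it reaches position $i$. There are at most $\binom{n}{2}$ swaps. By Lemma~\ref{lem:swap}, those that change a head form a flip sequence from $h_1$ to $h_2$.

Suppose that a swap in round $i$ changes the head of $e$. Then $v_i$ has become the first element of $e$. Since $v_1,\ldots,v_{i-1}$ already precede $v_i$, none of them belongs to $e$, and so $v_i=h_2(e)$. Thus the head of $e$ can only ever move to $h_2(e)$. It moves at most once, and only if $h_1(e)\ne h_2(e)$. Every flip moves some head, so there are at most $d$ flips.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:approx}]
A flip at $(x,y)$ affects only hyperedges containing both $x$ and $y$, so it moves at most $\Delta_2(H)$ heads. Hence $d\le\Delta_2(H)\cdot\dist(h_1,h_2)$, and Lemma~\ref{lem:sort} gives the required sequence.\qed
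\end{proof}

\end{document}
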